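\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\allowdisplaybreaks

\begin{document}
\title{\bf Huber's theorem for the $Q$ curvature in even dimension\\ and a sharp volume growth gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract}: Let $g$ be a complete conformal metric on an arbitrary domain of a closed manifold of even dimension $n\geq4$, and suppose that the negative part of its $Q$ curvature is integrable. We prove that the domain has finite complement and $g$ is normal if and only if geodesic balls have at most Euclidean volume growth. The Chern-Gauss-Bonnet formula follows. Growth $o(r^n(\log r)^{n-1})$ is already sufficient, and this threshold is sharp. Nothing is assumed about the scalar curvature, the Ricci curvature or the ends. The proof rests on a local estimate of the total $Q$ curvature of a geodesic ball.

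\medskip
\noindent{\bf 2020 MSC:} 53C18, 58J05, 35J30}

\section{Introduction}

The total Gaussian curvature of a closed surface is $2\pi$ times its Euler characteristic. For a complete open surface $(S,g)$ with $K_g^-\in L^1$, Huber \cite{Hu} proved that $S$ is conformal to a closed surface with finitely many points removed. By the work of Huber and Finn \cite{Fi},
\begin{align}\label{finn}
\chi(S)-\frac1{2\pi}\int_SK_g\,\ud V_g=\sum_{i=1}^k\nu_i,
\end{align}
where $\nu_i\geq0$ is the limiting isoperimetric ratio of the $i$-th end.

In even dimension $n=2m\geq4$, the role of $K_g$ is played by the $Q$ curvature. Let $(M^n,g_0)$ be closed and connected, let $\Omega\subset M$ be a domain, and put $\Lambda=M\setminus\Omega$. A smooth metric $g=e^{2u}g_0$ on $\Omega$ satisfies
\begin{align*}
Pu+2Q_{g_0}=2Q_ge^{nu}\qquad\mathrm{in}\quad\Omega,
\end{align*}
where $P$ is the GJMS operator of order $n$ of $g_0$ \cite{GJMS}. We write $c_n=2^{n-2}(m-1)!\pi^m$ and $\omega_{n-1}=|\Sp^{n-1}|$. The round sphere has total $Q$ curvature $2c_n$. We call $g$ \emph{normal} if $\Lambda=\{p_1,\dots,p_k\}$ is finite, $Q_g\in L^1(\Omega,\ud V_g)$, $u\in L^1(M)$, and
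\begin{align}\label{normal}
Pu+2Q_{g_0}=2Q_ge^{nu}+2c_n\sum_{i=1}^k\alpha_i\delta_{p_i}\qquad\mathrm{in}\quad M
\end{align}
for some real numbers $\alpha_i$. On $\R^n=\Sp^n\setminus\{p\}$ this is the usual notion: up to a constant, the Euclidean conformal factor is the logarithmic potential of $Q_g\ud V_g$.

Much is known about the analogue of \eqref{finn} when the ends are assumed to be punctures. Chang, Qing and Yang \cite{CQY1}, Fang \cite{Fa}, and Ndiaye and Xiao \cite{NX} developed this theory for scalar curvature $R_g\geq0$ at infinity; see also \cite{LWX}. On $\R^n$, Zhang \cite{Zh} replaced the hypothesis on $R_g$ by the lower bound $Q_g\geq e^{-o(1)|x|^2}$. Li \cite{Li} then showed that a complete conformal metric on $\R^n$ with finite total $Q$ curvature is normal exactly when the $g$-volume of Euclidean balls grows polynomially.

Less is known about the finiteness of $\Lambda$. Chang, Qing and Yang \cite{CQY2} proved it for domains in $\Sp^4$ with integrable $Q$ curvature, under pointwise bounds on the scalar and Ricci curvatures. Following further work in \cite{CHY}, their theorem now has this form.

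\begin{thmA}[Ma and Qing \cite{MQ2}]
Suppose that $n=4$, $g$ is complete, $R_g\geq0$ and $Q_g^-\in L^1(\Omega,\ud V_g)$. Then $\Lambda$ is finite.
\end{thmA}

In general dimension, the finiteness theorems in \cite{CH,MQ1,CL} assume control of the Ricci tensor. To our knowledge, no such theorem for the $Q$ curvature was available when $n\geq6$, or without a hypothesis on $R_g$ when $n=4$. Two examples show what can be expected.
\begin{enumerate}
\item[(1)] Some additional hypothesis is necessary. The complete metric $e^{2|x|^2}g_{\Sp^n}$ on $\R^n$ has $Q_g>0$ and total $Q$ curvature $2c_n$, twice the bound suggested by \eqref{finn}; see \cite{CQY1}.
\item[(2)] The sign of $R_g$ cannot serve when $n\geq6$. The metric $|y|^{-2}(|\ud x|^2+|\ud y|^2)$ on $\R^2\times(\R^{n-2}\setminus\{0\})$ is the product $\mathbb H^3\times\Sp^{n-3}$. It has $R_g=(n-1)(n-6)\geq0$. It has $Q_g=0$, because $\Delta^{m-1}\log|y|=0$ in $\R^{n-2}\setminus\{0\}$. Yet $\Lambda$ is a two-sphere.
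\end{enumerate}

We show that the exact condition is volume growth. Fix $o\in\Omega$ and write
\begin{align*}
\rho=d_g(o,\cdot),\qquad \Omega_r=\{\rho<r\},\qquad V(r)=|\Omega_r|_g.
\end{align*}
The balls $B_r(p)$ are always those of $g_0$.

\begin{thm}\label{main}
Let $g=e^{2u}g_0$ be a complete metric on a domain $\Omega$ of a closed manifold $(M^n,g_0)$, where $n\geq4$ is even. Suppose $Q_g^-\in L^1(\Omega,\ud V_g)$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $M\setminus\Omega$ is a finite set $\{p_1,\dots,p_k\}$, $Q_g\in L^1(\Omega,\ud V_g)$, and $g$ is normal;
\item[(b)] $\liminf_{r\to\infty}V(r)/r^n<\infty$;
\item[(c)] $V(r)=o\left(r^n(\log r)^{n-1}\right)$ as $r\to\infty$;
\item[(d)] $\int_{\Omega_{r^2}\setminus\Omega_r}(\rho\log\rho)^{-n}\,\ud V_g\to0$ as $r\to\infty$.
\end{enumerate}
In this case, for any small fixed $r_1>0$, the limits
\begin{align}\label{nu}
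\nu_i=\lim_{r\to0}\frac{|\partial B_r(p_i)|_g^{\frac n{n-1}}}{n\omega_{n-1}^{\frac1{n-1}}|B_{r_1}(p_i)\setminus B_r(p_i)|_g}
\end{align}
exist, and
\begin{align}
\frac1{c_n}\int_MQ_{g_0}\ud V_{g_0}-k-\frac1{c_n}\int_\Omega Q_g\ud V_g&=\sum_{i=1}^k\nu_i,\label{CGB}\\
\lim_{r\to\infty}\frac{nV(r)}{\omega_{n-1}r^n}&=\sum_{i=1}^k\nu_i^{n-1}.\label{AVR}
\end{align}
\end{thm}

\begin{rem}
If $g_0$ is locally conformally flat, then $\int_MQ_{g_0}\ud V_{g_0}=c_n\chi(M)$ by \cite{BGP}, and \eqref{CGB} becomes
\begin{align}\label{CGB2}
\chi(\Omega)-\frac1{c_n}\int_\Omega Q_g\ud V_g=\sum_{i=1}^k\nu_i.
\end{align}
The theorem applies in particular to metrics of finite volume, and then every $\nu_i$ vanishes.
\end{rem}

\begin{rem}
Condition (c) cannot be weakened to $V(r)=O(r^n(\log r)^{n-1})$. In the Appendix we give, with this growth, metrics on $\R^n$ with $Q_g>0$ and arbitrarily large total $Q$ curvature. We also give one with $Q_g=0$ and infinitely many ends. The growth rate in (c) appears in the work of Carron and Herzlich \cite{CH}, together with the hypothesis $\mathrm{Ric}_g\in L^{n/2}$.
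\end{rem}

Condition (d) yields a criterion in terms of $Q_g$ alone, of the kind proposed in \cite{Zh}, which is intrinsic and valid on every domain.

\begin{cor}\label{corQ}
Let $g=e^{2u}g_0$ be complete on $\Omega$, with $Q_g\in L^1(\Omega,\ud V_g)$. If $|Q_g|\geq c(\rho\log\rho)^{-n}$ outside a compact set for some $c>0$, then $\Lambda$ is finite, $g$ is normal and \eqref{CGB} holds. For every $\e>0$, the statement is false with the lower bound $c\rho^{-n}(\log\rho)^{-n-\e}$.
\end{cor}

For simply connected locally conformally flat manifolds, no ambient space has to be given.

\begin{cor}\label{corLCF}
Let $(\Omega^n,g)$ be a complete, simply connected, locally conformally flat manifold of even dimension $n\geq4$, with $Q_g^-\in L^1$. If one of (b), (c), (d) holds, then $\Omega$ is conformal to $\Sp^n$ with a finite number $k$ of points removed, and \eqref{CGB2} holds. If moreover $Q_g\geq0$, then $k\leq2$, and $k=2$ only for a round cylinder.
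\end{cor}

Behind these results is an a priori estimate that does not require completeness. On a fixed coordinate ball, the volume and the $Q$ curvature do not control the oscillation of $u$, as $u=-tx_1^2$ shows for large $t$. On a geodesic ball they do.

\begin{thm}\label{local}
Let $U\subset M$ be a nonempty open set such that every element of $\ker P$ whose gradient vanishes on $U$ is constant. There are $N=N(n)$ and $C=C(M,g_0,U)$ with the following property. Let $g=e^{2u}g_0$ be a metric on a domain $\Omega$, and suppose that $U\subset\Omega_r$ and that $\Omega_{2r}$ has compact closure in $\Omega$. Then there is $w\in L^1(M)$ such that $w=u$ on $\Omega_r$, $\Delta^mw$ is a measure, and
\begin{align*}
\int_{\Omega_r}|Q_g|\ud V_g+|\Delta^mw|(M)\leq C\left(1+\Big(\frac{V(2r)}{r^n}\Big)^N+\int_{\Omega_{2r}}Q_g^-\ud V_g+\int_U|\nabla u|\right).
\end{align*}
Here $\Delta$, $\nabla$ and the last integral refer to $g_0$. The last term can be omitted if $\ker P=\R$.
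\end{thm}

\begin{rem}
On $\Sp^n$ we have $\ker P=\R$, and after a M\"obius transformation $\Omega_r$ contains a fixed hemisphere. So in this case $\int_{\Omega_r}|Q_g|\ud V_g$ is bounded in terms of $n$, $V(2r)/r^n$ and $\int_{\Omega_{2r}}Q_g^-\ud V_g$ only.
\end{rem}

The difficulty is that $u$ satisfies no maximum principle and is not known to be a distribution on $M$. We therefore study the least mass $\cA(r)$ of a measure whose logarithmic potential equals $u$ on $\Omega_r$, up to a constant. By duality, $\cA$ is controlled by a lower bound for one integral, namely \eqref{I} below, which contains a cut-off function of the distance. The lower bound comes from two observations.
\begin{enumerate}
\item[(1)] The distance hardly increases along a neck that encloses negative mass (Lemmas \ref{neck} and \ref{tree}).
\item[(2)] The cut-off function varies substantially at only a few scales. At these scales its gradient lies essentially on level bands of the potential, which carry little flux (Lemmas \ref{sublevel} and \ref{band}).
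\end{enumerate}
Together they bound $\cA(r)$ by a power less than one of $\cA(r')$ for $r'>r$, and this inequality can be iterated.

Section \ref{sec2} contains the estimates of \eqref{I}. We prove Theorem \ref{local} in subsection \ref{sec31}, finiteness and normality in subsection \ref{sec32}, and the Chern-Gauss-Bonnet formula in subsection \ref{sec33}. The examples are in the Appendix.

\section{Estimates of singular integrals}\label{sec2}

\subsection{Preliminaries}

Unless indicated otherwise, distances $d$, derivatives and integrals refer to $g_0$. We use only the following properties of $P$ \cite{GJMS,GZ}: it is self-adjoint, $P1=0$, and $P=(-\Delta)^m+P'$ with $P'$ of order at most $n-2$.

Fix a nonempty open set $U\subset M$. Fix $r_0\in(0,1)$ so small that $\operatorname{diam}U>10r_0$ and normal coordinates on balls of radius $10r_0$ are $2$-bi-Lipschitz. In this section, constants depend only on $(M,g_0,U)$.

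For $w\in L^1(M)$ put
\begin{align*}
\sigma=\sigma_w=\frac1{2c_n}(-\Delta)^mw,\qquad X=\nabla(-\Delta)^{m-1}w.
\end{align*}
Suppose that $\sigma$ is a measure with $|\sigma|(M)\leq A$, where $A\geq1$. Then
\begin{align}\label{rep}
w(x)=\fint_Mw+\int G(x,y)\,\ud\sigma(y),\qquad X(x)=2c_n\int\nabla_x\Gamma(x,y)\,\ud\sigma(y),
\end{align}
where $G/(2c_n)$ and $\Gamma$ are the Green's functions of $(-\Delta)^m$ and $-\Delta$. We always use the representative of $w$ given by \eqref{rep}. With $d=d(x,y)$, the standard parametrix construction in normal coordinates gives
\begin{align}
&|\nabla_x^jG|\leq Cd^{-j}\quad(1\leq j\leq n-1),\qquad|\nabla_x\Gamma|\leq Cd^{1-n},\label{G1}\\
&|\nabla_x(G+\log d)|\leq C,\qquad\left|\nabla_x\Gamma+\omega_{n-1}^{-1}d^{1-n}\nabla_xd\right|\leq Cd^{2-n}\qquad(d\leq10r_0).\label{G2}
\end{align}
By Minkowski's inequality, for $s\leq2r_0$,
\begin{align}\label{Lq}
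\Big(\fint_{B_s(y)}\big(s^j|\nabla^jw|\big)^t\Big)^{1/t}\leq C_tA,\qquad1\leq j\leq n-1,\quad1\leq t<\frac nj.
\end{align}

When a center $z$ is understood, we write $x(r,\theta)=\exp_z(r\theta)$ for $\theta\in\Sp^{n-1}$. The first lemma is a quantitative version of the estimates along rays in \cite{Hu,MQ2,Zh}.

\begin{lem}\label{ray}
There is $C_0\geq1$ with the following property. Let $z\in M$, $0\leq a<b\leq r_0$, $L\geq2$ and $\beta>0$ satisfy
\begin{align*}
|\sigma|\big(B_b(z)\setminus\bar B_a(z)\big)\leq\beta,\qquad A/L\leq\beta,
\end{align*}
and put $q=\sigma(\bar B_a(z))$, where $\bar B_0(z)=\{z\}$. Then, for all $\theta$ in a set of measure at least $\frac34\omega_{n-1}$, the function $w(x(r,\theta))$ is finite for $0<r\leq b/L$, $r\geq La$, and
\begin{align*}
w(x(r,\theta))\leq w(x(r',\theta))+(q+C_0\beta)\log\frac{r'}r\qquad\text{whenever}\quad La\leq r,\quad0<2r\leq r'\leq b/L.
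\end{align*}
\end{lem}

\begin{proof}
Let $x=x(r,\theta)$ with $La\leq r\leq b/L$. By \eqref{G1} and \eqref{G2}, the contribution to \eqref{rep} of $M\setminus B_b(z)$ varies by at most $CA/L\leq C\beta$ along this segment. So does the contribution of $G+\log d$ on $B_b(z)$. For $y\in\bar B_a(z)$ we have $|\log d(x,y)-\log r|\leq2/L$. For the remaining $y$, with direction $\theta_y$,
\begin{align*}
c|\theta-\theta_y|\leq\frac{d(x,y)}{\max\{r,d(y,z)\}}\leq2.
\end{align*}
The function $\log|\theta-\theta_y|$ is integrable in $\theta$. By Chebyshev's inequality, on a set of directions of the required measure we have, uniformly in $r$,
\begin{align*}
w(x(r,\theta))=\mathrm{const}-q\log r-\int_{B_b(z)\setminus\bar B_a(z)}\log\max\{r,d(y,z)\}\,\ud\sigma(y)+O(\beta).
\end{align*}
The integral is a $\beta$-Lipschitz function of $\log r$, and $\log(r'/r)\geq\log2$. This proves the lemma.
\end{proof}

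For the rest of this section, $w\in C^\infty(M)$ and $\rho$ is the distance from a point in the metric $e^{2w}g_0$ on $M$. Let $0<\rho_1<\rho_2$. Let $\varphi$ be continuous, equal to $0$ on $[0,\rho_1]$ and to $1$ on $[\rho_2,\infty)$, and smooth, concave and strictly increasing on $[\rho_1,\rho_2]$. Put
\begin{align*}
h=\varphi(\rho),\qquad H=h^{n+1},\qquad\gamma=|\nabla h|=\varphi'(\rho)e^w\quad\text{a.e.}
\end{align*}
We assume that $h=0$ on $U$, and $K$ denotes a number with $\int\gamma^n\leq K$. Each set $\{h\leq t\}$, $t\geq0$, is connected, since it is a closed metric ball or all of $M$.

A \emph{test function} is a solution of $P\psi=0$ in a neighborhood of $F=\{\rho\geq\rho_1\}$ with $0\leq\psi\leq1$ on $F$. Let $D(x)=\min\{r_0,d(x,\{h=0\})\}$. Interior elliptic estimates give
\begin{align}\label{psi}
|\nabla^j\psi|\leq CD^{-j}\qquad\text{on }\{h>0\},\qquad0\leq j\leq n-1.
\end{align}
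The goal of this section is a lower bound, much better than $-CA$, for
\begin{align}\label{I}
I=\int_M\psi H\,Pw.
\end{align}

Let $p=n-\frac12$. For $y\in M$ and $0<r\leq r_0$ define
\begin{align*}
h_y(r)=\min_{\bar B_r(y)}h,\qquad H_y(r)=h_y(r)^{n+1},\qquad\delta(y,r)=r\Big(\fint_{B_{2r}(y)}\gamma^p\Big)^{1/p},\qquad\bar\delta(r)=\sup_y\delta(y,r).
\end{align*}
The function $h_y$ is continuous and nonincreasing, with $h_y(0)=h(y)$. H\"older's inequality with the weight $d^{1/2}$ gives
\begin{align}\label{delta}
\delta(y,r)^n\leq C\int_{B_{2r}(y)}\Big(\frac{d(x,y)}r\Big)^{1/2}\gamma(x)^n\,\ud x\leq C\int_{B_{2r}(y)}\gamma^n.
\end{align}

\begin{lem}\label{osc}
Let $p^*=n(2n-1)$ and $r/4\leq s\leq r\leq r_0$. Then
\begin{align*}
\Big(\fint_{B_{2r}(y)}|h-h_y(r)|^{p^*}\Big)^{1/p^*}+\fint_{\Sp^{n-1}}|h(\exp_y(s\theta))-h_y(r)|\,\ud\theta+\big(h_y(s)-h_y(r)\big)\leq C\delta(y,r).
\end{align*}
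If $d(y,z)\leq r$, then $|h_y(r)-h_z(r)|\leq C\delta(y,r)+C\delta(z,r)$.
\end{lem}

\begin{proof}
Write $\delta=\delta(y,r)$, and let $\bar h$ be the mean of $h$ on $B_{2r}(y)$. Since $p^*=np/(n-p)$, the Sobolev-Poincar\'e and trace inequalities bound the first two terms with $\bar h$ in place of $h_y(r)$. In particular $h_y(r)\leq\bar h+C\delta$.

Choose $t\in(r,2r)$ such that $t^p\fint_{\partial B_t(y)}\gamma^p\leq C\delta^p$ and $\fint_{\partial B_t(y)}|h-\bar h|\leq C\delta$. As $p>n-1$, Morrey's inequality on this sphere gives $|h-\bar h|\leq C\delta$ there. The connected set $\{h\leq h_y(r)\}$ meets $\bar B_r(y)$ and contains $U$, so it meets the sphere. Hence $\bar h\leq h_y(r)+C\delta$, which proves the first two bounds. The other two follow by comparing the means of $h$ on $B_s(y)$ and on $B_r(y)$, respectively.
\end{proof}

\begin{lem}\label{neck}
In the situation of Lemma \ref{ray}, suppose $q+C_0\beta\leq\frac12$. If $La<r\leq b/L$ and $h_z(r)>0$, then
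\begin{align*}
h_z(La)\leq h_z(r)+C\delta(z,r).
\end{align*}
\end{lem}

\begin{proof}
By Lemma \ref{osc} we may assume $r>4La$. Write $\delta=\delta(z,r)$. By Lemma \ref{osc} and Chebyshev's inequality, there are a direction $\theta$ as in Lemma \ref{ray} and $r'\in(r/2,r)$ such that $x'=x(r',\theta)$ and $x''=x(r/4,\theta)$ satisfy
\begin{align*}
h(x'),\,h(x'')\leq h_z(r)+C\delta,\qquad r\varphi'(\rho(x'))e^{w(x')}\leq C\delta.
\end{align*}
By Lemma \ref{ray}, the segment from $x''$ to $x(La,\theta)$ has length at most
\begin{align*}
e^{w(x')}\int_0^{r/4}(r/s)^{1/2}\,\ud s=re^{w(x')}
\end{align*}
in the metric $e^{2w}g_0$. Let $t=\max\{\rho(x'),\rho(x'')\}$. Since $h_z(r)>0$, we have $t\geq\rho(x')>\rho_1$. The concavity of $\varphi$ on $[\rho_1,\infty)$ now gives
\begin{align*}
h_z(La)\leq\varphi\big(t+re^{w(x')}\big)\leq\varphi(t)+\varphi'(\rho(x'))re^{w(x')}\leq h_z(r)+C\delta.
\end{align*}
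\end{proof}

\subsection{Small energy case}

Let $\mu_y$ be the nonnegative measure on $(0,r_0]$ defined by $\mu_y((r,r'])=H_y(r)-H_y(r')$. It records the scales at which the value $H(y)$ is built up. It has no atoms, and its mass is at most $1$. If $h(y)=0$ then $\mu_y=0$, and we read $\psi(y)$ as $0$ in products with $\mu_y$.

\begin{lem}\label{tree}
Let $\cR$ be a relatively closed subset of $(0,r_0/10]$ that is a finite union of intervals, and let $\partial\cR$ be the set of their positive endpoints. Suppose
\begin{align}\label{regular}
\bar\delta\leq\e\quad\text{on }\cR,\qquad\sum_{r\in\partial\cR}\bar\delta(r)\leq\e.
\end{align}
Then, for every test function $\psi$ and every $\eta\in(0,\frac12]$,
\begin{align*}
\int\psi(y)\mu_y(\cR)\,\ud\sigma(y)\geq-CA\left(\eta+\e+\eta^{-2}\e^{\frac12}K^{\frac1{2n}}\right).
\end{align*}
\end{lem}

\begin{proof}
\emph{Step 1: decomposition by mass.} Put $\lambda_l=(1+\eta)^l/(2C_0)$ for $0\leq l\leq l_*$, where $l_*$ is the first index with $\lambda_l\geq A$. Define
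\begin{align*}
R_l(y)=\max\{r\leq r_0:|\sigma|(B_r(y))\leq\lambda_l\},\qquad R_{-1}=0,\qquad L_l=\frac{100A}{\eta\lambda_l}\geq\frac{60}\eta.
\end{align*}
For $l\geq0$ the function $R_l$ is positive and $1$-Lipschitz. The intervals $I_l(y)=(R_{l-1}(y)/10,R_l(y)/10]$ partition $(0,r_0/10]$. Put
\begin{align*}
e_l(y)=\min\Big\{\e,\Big(\int_{B_{R_l(y)/2}(y)}\gamma^n\Big)^{1/n}\Big\}.
\end{align*}
For fixed $x$, the set $\{y:d(x,y)<R_l(y)/2\}$ has $|\sigma|$-measure at most $\lambda_l$. Indeed, if $y$ belongs to it, then $\bar B_{d(x,y)}(x)\subset B_{R_l(y)}(y)$, and we can let $d(x,y)$ increase to its supremum. Fubini's theorem gives $\int e_l^n\,\ud|\sigma|\leq K\lambda_l$. Hence
\begin{align}\label{el}
\int e_l\,\ud|\sigma|\leq A\min\left\{\e,(K\lambda_l/A)^{\frac1n}\right\}\leq A\e^{\frac12}(K\lambda_l/A)^{\frac1{2n}}.
\end{align}
Let $0<s\leq s'\leq R_l(y)/10$. The set $\cR\cap(s,s']$ is covered by at most $1+\log_2(s'/s)$ intervals $(r/2,r]$ with $r\in\cR$ and $r\leq s'$. Lemma \ref{osc} and \eqref{delta} therefore give
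\begin{align}\label{short}
\mu_y(\cR\cap(s,s'])\leq Ce_l(y)\big(1+\log(s'/s)\big).
\end{align}
Also, $\mu_z$ vanishes on $\{r:h_z(r)=0\}$. So, whenever Lemma \ref{neck} applies,
\begin{align}\label{long}
\mu_z(\cR\cap(La,b/L])\leq C\sup\{\delta(z,r):r\in\cR,\ r\leq b/L\}.
\end{align}

\emph{Step 2: the level $l=0$.} Lemma \ref{neck} applies with $z=y$, $a=0$, $b=R_0(y)$, $\beta=\lambda_0$, $L=L_0$ and $q=0$. By \eqref{short} and \eqref{long},
\begin{align*}
\mu_y(\cR\cap I_0(y))\leq Ce_0(y)\log L_0.
\end{align*}

\emph{Step 3: clusters at a level $l\geq1$.} Write $\lambda=\lambda_{l-1}$, $\beta=\eta\lambda$ and $L=L_l$, so that $A/L\leq\beta$. Put
\begin{align*}
E_l(y)=e_l(y)\log L+\sum_{r\in\partial\cR\cap I_l(y)}\bar\delta(r).
\end{align*}
We claim that
\begin{align}\label{level}
\int\psi(y)\mu_y(\cR\cap I_l(y))\,\ud\sigma(y)\geq-C\int\big(E_l(y)+\eta\,\mu_y(I_l(y))\big)\,\ud|\sigma|(y).
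\end{align}
We prove this separately on each piece of a partition of $M$. Outside the compact set $\mathcal Y=\{R_l\geq L^3R_{l-1}\}$ it follows from \eqref{short}.

For $y\in\mathcal Y$, the ball $B_{R_{l-1}(y)}(y)$ has $|\sigma|$-measure exactly $\lambda$. Suppose that $y,y'\in\mathcal Y$ and $d(y,y')\leq R_l(y)/2$. Their two balls lie in $B_{R_l(y)}(y)$, which has measure less than $2\lambda$. So they intersect, and
\begin{align}\label{close}
d(y,y')\leq R_{l-1}(y)+R_{l-1}(y')\leq3L^{-3}R_l(y).
\end{align}
It follows that $d(y,y')\leq R_l(y)/2$ is an equivalence relation on $\mathcal Y$, with finitely many classes, all compact.

Fix a class $Y$. Choose $z\in Y$ minimizing $R_{l-1}$, and put $a=R_{l-1}(z)$ and $b=R_l(z)$. By \eqref{close}, every $y\in Y$ satisfies
\begin{align}\label{class}
d(y,z)\leq\frac{3b}{L^3},\qquad\max\Big\{a,\frac{d(y,z)}2\Big\}\leq R_{l-1}(y)\leq a+d(y,z),\qquad\frac b2\leq R_l(y)\leq2b.
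\end{align}
If $b\leq L^4a$, then \eqref{level} on $Y$ follows again from \eqref{short}. Assume now $b>L^4a$. Then $B:=B_a(z)\subset Y\subset B_b(z)$, with $|\sigma|(B)=\lambda$ and $|\sigma|(B_b(z)\setminus B)\leq\beta$.

Let $J=(La,b/L]$ and $J_y=J\cap[d(y,z),\infty)$, so that $J_y=J$ for $y\in B$. By \eqref{class}, $J_y\subset I_l(y)$ for $y\in Y$, and $I_l(y)\setminus J_y$ consists of two intervals whose endpoints have ratio at most $20L$. For $r\in\cR\cap\bar J_y$, Lemma \ref{osc} and \eqref{delta} give
\begin{align*}
|H_y(r)-H_z(r)|\leq C\min\{e_l(y),\bar\delta(r)\}.
\end{align*}
Apply this at the endpoints of the components of $\cR\cap J_y$, and apply \eqref{short} to $I_l(y)\setminus J_y$. We get
\begin{align}\label{compare}
|\mu_y(\cR\cap I_l(y))-\mu_z(\cR\cap J_y)|\leq CE_l(y),\qquad y\in Y.
\end{align}
Put $q=\sigma(B)$ and $\mu_*=\mu_z(\cR\cap J)$. If $\mu_*>0$, then $D(z)\geq La$, so $|\psi-\psi(z)|\leq C/L\leq C\eta$ on $B$ by \eqref{psi}. Since $|\sigma|(Y\setminus B)\leq\beta$, we conclude from \eqref{compare} that
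\begin{align*}
\int_Y\psi(y)\mu_y(\cR\cap I_l(y))\,\ud\sigma(y)\geq-(q^-+C\beta)\mu_*-C\int_YE_l\,\ud|\sigma|.
\end{align*}

Case 1: $q\geq-C_0\beta$. By \eqref{compare},
\begin{align*}
(q^-+C\beta)\mu_*\leq C\eta\lambda\mu_*\leq C\eta\int_B\big(\mu_y(I_l(y))+E_l(y)\big)\,\ud|\sigma|(y).
\end{align*}

Case 2: $q<-C_0\beta$. Lemma \ref{neck} applies, and \eqref{long} gives $\mu_*\leq Ce_l(y)$ for every $y\in B$. Hence
\begin{align*}
(q^-+C\beta)\mu_*\leq C\lambda\mu_*\leq C\int_Be_l\,\ud|\sigma|.
\end{align*}
This proves \eqref{level}.

\emph{Step 4: summation.} For each $y$ we have $\sum_l\mu_y(I_l(y))\leq1$, and the sums over $\partial\cR$ in the terms $E_l(y)$ add up to at most $\e$. Since the $\lambda_l$ form a geometric progression with ratio $1+\eta$,
\begin{align*}
\sum_{l=0}^{l_*}(\lambda_l/A)^{\frac1{2n}}\log L_l\leq C\eta^{-1}\big(1+\log(1/\eta)\big)\leq C\eta^{-2}.
\end{align*}
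The lemma follows from Step 2, \eqref{level} and \eqref{el}.
\end{proof}

\begin{thm}\label{small}
If $K\leq1$, then $I\geq-CK^{\frac1{3n}}A$ for every test function $\psi$.
\end{thm}

\begin{proof}
Take $\cR=(0,r_0/10]$. By \eqref{delta}, condition \eqref{regular} holds with $\e=CK^{1/n}$. Since $h=0$ on $U$, Poincar\'e's inequality gives $\|h\|_{L^n}\leq CK^{1/n}$. Therefore
\begin{align*}
0\leq H(y)-\mu_y(\cR)=H_y(r_0/10)\leq CK^{1/n},
\end{align*}
and $|\int\psi HP'w|\leq\|h\|_{L^n}\|P'w\|_{L^{n/(n-1)}}\leq CK^{1/n}A$ by \eqref{Lq}. Now apply Lemma \ref{tree} with $\eta=\frac12K^{\frac1{3n}}$.
\end{proof}

\subsection{General case}

When $K$ is large, some scales violate \eqref{regular}. To treat them, we show that the derivatives of $w$ are much smaller than $A$ on most of a level band. The tool is the truncation estimate for equations with measure data, as in \cite{BG}. Define $q_0$ by
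\begin{align*}
\frac1{q_0}=1-\frac1n-\frac1{2n-1},\qquad\text{so that}\quad1<q_0<\frac n{n-2}.
\end{align*}

\begin{lem}\label{sublevel}
There is $\kappa_1=\kappa_1(n)\in(0,1)$ with the following property. Let $B$ be a ball of radius $s\leq r_0$, let $t\in\R$, and put $E=\{|w-t|\leq\sqrt A\}$ and $Z=\sum_{j=1}^{n-2}s^j|\nabla^jw|$. Then
\begin{align*}
\fint_B\chi_E\,s^{n-1}|X|+\Big(\fint_B\chi_EZ^{q_0}\Big)^{1/q_0}\leq CA^{1-\kappa_1}.
\end{align*}
\end{lem}

\begin{proof}
Rescale so that $s=1$, use normal coordinates, and put $v=(w-t)/A$. Let $f$ be $\Delta^{m-1}v$, or a partial derivative of $v$ of order between $0$ and $n-3$. By \eqref{Lq} and $|\sigma|(M)\leq A$, we have $\int_{2B}(|\nabla f|+|\Delta f|)\leq C$. For $\tau>0$, multiply $\Delta f$ by $\max\{-\tau,\min\{f,\tau\}\}$ and by a cut-off function, and integrate by parts. This gives $\int_{B\cap\{|f|\leq\tau\}}|\nabla f|^2\leq C\tau$, and so
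\begin{align*}
\big|\{x\in B:|f|\leq\tau,\ |\nabla f|>\tau^{1/3}\}\big|\leq C\tau^{1/3}.
\end{align*}
Start from $|v|\leq A^{-1/2}$ on $E$. Apply this inequality successively to the derivatives of orders $0,1,\dots,n-3$, and then to $\Delta^{m-1}v$, which has order $n-2$. With $\kappa'=3^{1-n}/2$, we find that $Z+|X|\leq CA^{1-\kappa'}$ on $E\cap B$ outside a set of measure $CA^{-\kappa'}$. On the exceptional set, use H\"older's inequality and \eqref{Lq}, with exponents slightly larger than $1$ for $X$ and than $q_0$ for $Z$.
\end{proof}

From now on $\varphi$ is linear on $[\rho_1,\rho_2]$. Adding a constant to $w$ rescales $\rho$ and does not change $\sigma$, $X$ or $Pw$. So we may assume $\rho_2-\rho_1=1$, that is,
\begin{align}\label{eik}
\gamma=e^w\quad\text{a.e. on }\{0<h<1\},\qquad\gamma=0\quad\text{a.e. elsewhere}.
\end{align}

\begin{lem}\label{band}
Let $\kappa_2=\kappa_1/(2n+1)$ and $K\geq1$. Then $\int_{\{t\leq w\leq t+1\}}\gamma|X|\leq CKA^{1-\kappa_2}$ for every $t\in\R$.
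\end{lem}

\begin{proof}
Put $r=e^{-t}$ and $E=\{t\leq w\leq t+1,\ 0<h<1\}$. Then $|E|\leq Kr^n$, and $\gamma\leq e/r$ on $E$. By Lemma \ref{sublevel}, a ball of radius $\min\{r,r_0\}$ contributes at most $CA^{1-\kappa_1}$ to the integral. This settles the case $r\geq r_0$.

Let $r<r_0$ and $\tau=A^{-\kappa_2}$. The set of $x$ with $|\sigma|(B_{r/\tau}(x))>\tau^nA$ is covered by at most $\tau^{-n}$ balls of radius $2r/\tau$, hence by $C\tau^{-2n}$ balls of radius $r$. It contributes at most $C\tau^{-2n}A^{1-\kappa_1}=C\tau A$. At any other point, splitting \eqref{rep} at the distances $\tau r$ and $r/\tau$ gives
\begin{align*}
|X(x)|\leq C\int_{B_{\tau r}(x)}d(x,y)^{1-n}\,\ud|\sigma|(y)+C\tau Ar^{1-n}.
\end{align*}
The first term has integral at most $C\tau rA$ over $M$. The second has integral at most $C\tau rAK$ over $E$.
\end{proof}

\begin{thm}\label{large}
There are $\kappa=\kappa(n)\in(0,1)$ and $A_0\geq1$ with the following property. If $\varphi$ is linear on $[\rho_1,\rho_2]$, $A\geq A_0$ and $\int\gamma^n\leq A^\kappa$, then $I\geq-CA^{1-\kappa}$ for every test function $\psi$.
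\end{thm}

\begin{proof}
Put $\kappa=\kappa_2/(25n^2)$ and $K=T=A^\kappa$. We take $A_0$ so large that $A\geq10/r_0$, $T\geq\log A$, and $T$ exceeds the constants that appear below.

\emph{Step 1: reduction to the flux.} Since $P$ is self-adjoint, Green's formula has the form
\begin{align*}
\psi Pw-wP\psi=-\operatorname{div}(\psi X+J_1+wJ_0),
\end{align*}
where $J_0$ does not depend on $w$, and
\begin{align*}
|J_0|\leq C\sum_{i\leq n-1}|\nabla^i\psi|,\qquad|J_1|\leq C\sum_{j=1}^{n-2}\sum_{i\leq n-1-j}|\nabla^i\psi||\nabla^jw|.
\end{align*}
Taking $w=1$ shows that $\operatorname{div}J_0=P\psi=0$ near $F$. Since $H$ is Lipschitz and supported in $F$,
\begin{align*}
I=\int\nabla H\cdot(\psi X+J_1+wJ_0).
\end{align*}

Cover $\{h>0\}$ by Whitney balls $W=B_s(x_W)$, $s=D(x_W)/4$, with bounded overlap, and put $a_W=(\fint_Wh^{p^*})^{1/p^*}$. Only boundedly many of these balls have $D(x_W)=r_0$. For the others $h_{x_W}(4s)=0$, so Lemma \ref{osc} gives
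\begin{align*}
a_W\leq C\delta(x_W,4s)\leq Cs\inf_W(\mathcal M\gamma^p)^{1/p},
\end{align*}
where $\mathcal M$ is the Hardy-Littlewood maximal operator. Since $n/p>1$, we obtain the Hardy type inequality
\begin{align}\label{hardy}
\sum_Wa_W^n\leq C+C\int\gamma^n\leq CT.
\end{align}

By \eqref{psi}, $\int_W|\nabla H||J_1|\leq C\fint_Wh^n(s\gamma)Z$, with $Z$ as in Lemma \ref{sublevel}. We use H\"older's inequality with the exponents $2n-1$, $n$ and $q_0$. The set $\{|w+\log s|\leq\sqrt A\}$ contributes at most $Ca_W^nT^{1/n}A^{1-\kappa_1}$ by Lemma \ref{sublevel}. Elsewhere, \eqref{eik} gives $s\gamma\leq e^{-\sqrt A}$ or $s\gamma\geq e^{\sqrt A}$, and the latter occurs on a set of measure at most $CTe^{-n\sqrt A}|W|$. By \eqref{Lq}, these two sets contribute at most $Ca_W^nT^{1/n}$. Hence $\int|\nabla H||J_1|\leq CT^2A^{1-\kappa_1}$ by \eqref{hardy}.

The function $H\log D$ is Lipschitz and supported in $F$, so $\int\nabla(H\log D)\cdot J_0=0$. Using \eqref{eik}, \eqref{psi} and $t|\log t|\leq1+t^2$, we get
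\begin{align*}
\Big|\int w\nabla H\cdot J_0\Big|&=\Big|\int_{\{0<h<1\}}\log(D\gamma)\nabla H\cdot J_0+\int H\,\nabla\log D\cdot J_0\Big|\\
&\leq C\sum_W\fint_Wh^n\big(1+(s\gamma)^2\big)\leq CT^{2/n}\sum_Wa_W^n\leq CT^2.
\end{align*}
Altogether,
\begin{align}\label{flux}
I=\int\psi\nabla H\cdot X+O(A/T).
\end{align}

\emph{Step 2: choice of the scales.} Put $\cE(t)=\int_{\{|w-t|\leq\log A\}}\gamma^n$, so that $\int_\R\cE\leq2T^2$. Let $r=e^{-t}\leq r_0$. Outside the set $\{|w-t|\leq\log A\}$ we have $\gamma\leq1/(Ar)$ or $\gamma\geq A/r$. Hence
\begin{align}\label{dE}
\bar\delta(r)\leq C\left(\cE(t)^{\frac1n}+A^{-1}+(TA^{-\frac12})^{\frac1p}\right)\leq C\cE(t)^{\frac1n}+CA^{-\frac1{4n}}.
\end{align}
For $y\in M$ write $d=d(\cdot,y)$ and $S_t(y)=\{d\leq r,\ w\leq t\}\cup\{d\geq r,\ w\geq t\}$. We claim that
\begin{align}\label{comm}
\int_{S_t(y)}\gamma\,d^{1-n}\leq CT\cE(t)^{\frac1n}+\cE(t)+CA^{-1}.
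\end{align}
On the first set $\gamma\leq1/r$. Its parts where $d\leq r/A$ or $\gamma\leq1/(Ar)$ contribute at most $C/A$. The rest contributes at most $C\cE(t)^{1/n}\log A$ by H\"older's inequality. The second set contributes at most $r^{1-n}\int_{\{\gamma\geq1/r\}}\gamma\leq\cE(t)+TA^{1-n}$. This proves \eqref{comm}.

Choose a maximal subset $\{t_1,t_2,\dots\}$ of $\{\cE\geq T^{-8n}\}$ with mutual distances greater than $2\log A$. It has at most $T^{8n+1}$ points. Together with $t_0=0$, we have at most $T^{9n}$ points. By averaging, there is $\ell\in[T^{20n^2},2T^{20n^2}]$ such that
\begin{align*}
\sum_{i\geq0}\big(\cE(t_i-\ell)+\cE(t_i+\ell)\big)\leq4T^{9n+2-20n^2}\leq T^{-n(9n+9)}.
\end{align*}
Define
\begin{align*}
\Sigma=(-\infty,0]\cup\bigcup_{i\geq0}(t_i-\ell,t_i+\ell),\qquad\cR=\{e^{-t}:t\notin\Sigma\}\subset(0,1/A],\qquad\e=T^{-7}.
\end{align*}
We have $\cE<T^{-8n}$ outside $\Sigma$, and $A^{-1/(4n)}\leq T^{-9n-8}$ by the choice of $\kappa$. At each of the at most $2T^{9n}$ points of $\partial\Sigma$, the right sides of \eqref{dE} and \eqref{comm} are at most $CT^{-9n-8}$. So \eqref{regular} holds, and
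\begin{align}\label{comm2}
\sum_{t\in\partial\Sigma}\int_{S_t(y)}\gamma\,d^{1-n}\leq\e\qquad\text{for every }y.
\end{align}

\emph{Step 3: the levels in $\Sigma$.} The set $\Sigma\cap[-\log A,\infty)$ is covered by $CT^{23n^2}$ unit intervals, and $\gamma\leq1/A$ on $\{w\leq-\log A\}$. By Lemma \ref{band} and \eqref{Lq},
\begin{align}\label{inS}
\int_{\{w\in\Sigma\}}|\nabla H||X|\leq CT^{24n^2}A^{1-\kappa_2}+C\leq CA/T.
\end{align}

\emph{Step 4: the other levels.} By \eqref{rep},
\begin{align*}
\int_{\{w\notin\Sigma\}}\psi\nabla H\cdot X=2c_n\int\Phi\,\ud\sigma,\qquad\Phi(y)=\int_{\{w\notin\Sigma\}}\psi(x)\nabla H(x)\cdot\nabla_x\Gamma(x,y)\,\ud x.
\end{align*}
We show in three stages that
\begin{align}\label{Phi}
\Phi(y)=\psi(y)\mu_y(\cR)+O(\e T).
\end{align}

First, suppose that exactly one of the numbers $w(x)$ and $-\log d(x,y)$ lies in $\Sigma$. Then some $t\in\partial\Sigma$ lies between them, so $x\in S_t(y)$. By \eqref{comm2}, we may replace the domain of integration by $\{x:d(x,y)\in\cR\}$, with error $O(\e)$.

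Second, we replace $\psi(x)$ by $\psi(y)$, which is read as $0$ if $h(y)=0$. Cover $\cR$ by intervals $(s_i/2,s_i]$ with $s_i\in\cR$ and $s_{i+1}\leq s_i/2$. If $s_i<D(y)$, the error on the $i$-th annulus is at most $C\e s_i/D(y)$ by \eqref{psi}. If $s_i\geq D(y)$, then $h_y(s_i)=0$, and by Lemma \ref{osc} the error is at most
\begin{align*}
Cs_i\fint_{B_{s_i}(y)}h^n\gamma\leq C\delta(y,s_i)^{n+1}\leq C\e\,\delta(y,s_i)^n.
\end{align*}
The first inequality in \eqref{delta} gives $\sum_i\delta(y,s_i)^n\leq CT$. So the total error is $O(\e T)$.

Third, by \eqref{G2} and polar coordinates,
\begin{align*}
\int_{\{d\in\cR\}}\nabla H\cdot\nabla_x\Gamma=-\int_\cR\frac{\ud}{\ud r}\Big(\fint_{\Sp^{n-1}}H(\exp_y(r\theta))\,\ud\theta\Big)\ud r+O\Big(\int_{B_{1/A}(y)}\gamma\,d^{2-n}\Big).
\end{align*}
The last term is $O(T/A)$. The spherical mean of $H$ differs from $H_y(r)$ by at most $C\bar\delta(r)$, and both tend to $H(y)$ as $r\to0$. By \eqref{regular}, the first term is $\mu_y(\cR)+O(\e)$. This proves \eqref{Phi}.

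Lemma \ref{tree} with $\eta=1/T$ now gives $\int\Phi\,\ud\sigma\geq-CA/T$. Together with \eqref{flux} and \eqref{inS}, this completes the proof.
\end{proof}

\section{Proof of finiteness and normality}\label{sec3}

\subsection{Local estimate on geodesic balls}\label{sec31}

We return to a metric $g=e^{2u}g_0$ on $\Omega$, and let $U$ be as in Theorem \ref{local}. If $\Omega_r$ has compact closure in $\Omega$, define
\begin{align*}
\cA(r)=\inf\left\{|\sigma_w|(M):w\in L^1(M),\ \sigma_w\text{ is a measure},\ w=u\text{ on }\Omega_r\right\}.
\end{align*}
This quantity is finite and nondecreasing in $r$.

Let $\rho_1<\rho_2<\rho_3$, with $U\subset\Omega_{\rho_1}$ and $\Omega_{\rho_3}$ relatively compact in $\Omega$. There is $w\in C^\infty(M)$ with
\begin{align}\label{smooth}
w=u\quad\text{on }\Omega_{\rho_2},\qquad|\sigma_w|(M)\leq\cA(\rho_3)+1.
\end{align}
Indeed, let $w_0$ almost attain $\cA(\rho_3)$, and let $\zeta\in C_c^\infty(\Omega_{\rho_3})$ equal $1$ on $\Omega_{\rho_2}$. The heat semigroup commutes with $\Delta$ and does not increase total variation, and $e^{t\Delta}w_0\to u$ smoothly on compact subsets of $\Omega_{\rho_3}$. So we can take $w=e^{t\Delta}w_0+\zeta(u-e^{t\Delta}w_0)$ with $t$ small.

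The distance from $o$ in $e^{2w}g_0$ agrees with $\rho$ on $\Omega_{\rho_2}$ and is at least $\rho_2$ elsewhere. Thus Section \ref{sec2} applies, with $F=M\setminus\Omega_{\rho_1}$ and $\int\gamma^n=\int_\Omega\varphi'(\rho)^n\,\ud V_g$. Put
\begin{align*}
\cB(\rho_3)=1+\int_{\Omega_{\rho_3}}Q_g^-\,\ud V_g+\int_U|\nabla u|,
\end{align*}
where the last term is omitted if $\ker P=\R$.

\begin{lem}\label{dual}
Suppose that $\Theta\geq0$ and $I\geq-\Theta$ for every test function. Then $\cA(\rho_1)\leq C(\Theta+\cB(\rho_3))$.
\end{lem}

\begin{proof}
Write $\cB=\cB(\rho_3)$. Where $H<1$ we have $Pw=2Q_ge^{nu}-2Q_{g_0}$, so $\int(1-H)(Pw)^-\leq C\cB$. Since $\int_MPw=0$ and $\psi=1$ is a test function, $\int(1-H)Pw=-\int HPw\leq\Theta$. Therefore
\begin{align}\label{inner}
\int(1-H)|Pw|\leq\Theta+C\cB,\qquad\int HPw\leq C\cB.
\end{align}
Let $P\psi=0$ near $F$, with $|\psi|\leq1$ on $F$. Both $(1+\psi)/2$ and $(1-\psi)/2$ are test functions, so $|\int\psi HPw|\leq2\Theta+C\cB$. By the Hahn-Banach and Riesz theorems, there is a measure $\xi$ on $F$ with $|\xi|(F)\leq2\Theta+C\cB$ such that $\tau=HPw-\xi$ annihilates every solution of $P\psi=0$ near $F$.

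In particular $\tau$ annihilates $\ker P$, so $\tau=Pv$ for some $v\in L^1(M)$. Suppose that $f\in C_c^\infty(\Omega_{\rho_1})$ is orthogonal to $\ker P$. Then $f=P\psi$ with $\psi\in C^\infty(M)$, and $P\psi=0$ near $F$. Hence $\int vf=\int\psi\,\ud\tau=0$. As $\ker P$ has finite dimension, it follows that $v$ agrees on $\Omega_{\rho_1}$ with an element of $\ker P$. Subtracting this element, we may assume $v=0$ on $\Omega_{\rho_1}$.

Now $w'=w-v$ equals $u$ on $\Omega_{\rho_1}$, and $Pw'=(1-H)Pw+\xi$ has total variation at most $C(\Theta+\cB)$ by \eqref{inner}. By elliptic regularity, $w'=w''+w'''$ with $\|w''\|_{W^{n-1,1}}\leq C(\Theta+\cB)$ and $w'''\in\ker P$. The hypothesis on $U$ says that $\int_U|\nabla\cdot|$ is a norm on the finite dimensional space $\ker P/\R$. Since $w'''=u-w''$ on $U$, we get $\|\nabla w'''\|_{C^n}\leq C(\Theta+\cB)$. Hence $(-\Delta)^mw'=Pw'-P'w'$ has total variation at most $C(\Theta+\cB)$.
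\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $r\leq\rho_1<\rho_3\leq2r$ and $\rho_2=(\rho_1+\rho_3)/2$. Take $w$ as in \eqref{smooth} and $\varphi$ linear. Then $\int\gamma^n\leq K:=2^nV(2r)(\rho_3-\rho_1)^{-n}$. Theorem \ref{large} applies with $A=\cA(\rho_3)+A_0+K^{1/\kappa}$. Put $N=1/\kappa$. Lemma \ref{dual} and Young's inequality give
\begin{align*}
\cA(\rho_1)\leq CA^{1-\kappa}+C\cB(2r)\leq\frac12\cA(\rho_3)+C\Big(\frac{V(2r)}{(\rho_3-\rho_1)^n}\Big)^N+C\cB(2r).
\end{align*}
Choose $\vartheta\in(0,1)$ with $\vartheta^{nN}=\frac34$, and iterate along the radii $(2-\vartheta^j)r$. Since $\cA(2r)<\infty$ and $\sum_j2^{-j}(4/3)^j<\infty$, we obtain
\begin{align}\label{Abound}
\cA(r)\leq C\big(V(2r)/r^n\big)^N+C\cB(2r).
\end{align}
Let $w$ almost attain $\cA(r)$. By \eqref{Lq}, $|Pw|(M)\leq C|\sigma_w|(M)$. On $\Omega_r$ we have $2Q_ge^{nu}=Pw+2Q_{g_0}$, and the theorem follows.
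\end{proof}

\subsection{Normal metrics on arbitrary domains}\label{sec32}

From now on $g$ is complete, and constants may depend on $g$.

\begin{lem}\label{parabolic}
Suppose that a complete $n$-manifold satisfies (b) or (d). Then it is $n$-parabolic: given a compact set, there are compactly supported Lipschitz functions $f$, equal to $1$ on that set, with $\int|\nabla f|_g^n\,\ud V_g$ arbitrarily small. If the manifold is $(\Omega,e^{2u}g_0)$, then $\Lambda$ has measure zero.
\end{lem}

\begin{proof}
Under (b), use cut-off functions that are linear in $\rho$ on suitable intervals $[r,2r]$. Under (d), use ones that are linear in $\log\log\rho$ on $[r,r^2]$. In both cases we get a sequence with bounded $n$-energy whose gradients have disjoint supports tending to infinity. The average of $j$ of them has energy $O(j^{1-n})$.

For the last assertion, fix a compact set with nonempty interior and extend $f$ by zero to $M$. The $n$-energy is conformally invariant, so Poincar\'e's inequality gives $|\Lambda|\leq\int_M|1-f|^n\leq C\int_M|\nabla f|^n$.
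\end{proof}

\begin{lem}\label{atom}
Suppose that $|\Lambda|=0$, $u\in L^1(M)$ and $\sigma=\sigma_u$ is a finite measure. Then $\sigma(\{z\})\geq1$ for every $z\in\Lambda$.
\end{lem}

\begin{proof}
Suppose $q=\sigma(\{z\})<1$, and choose $\beta>0$ with $q+C_0\beta<1$. Lemma \ref{ray} applies with $a=0$, $b$ small and $L$ large. On $\Omega$, the potential \eqref{rep} is continuous and equals $u$. Since $|\Lambda|=0$, one of the rays given by the lemma contains points of $\Omega$ arbitrarily close to $z$. Follow it from such a point toward $z$ until it first meets $\Lambda$. Along this curve $e^u\leq Cr^{-q-C_0\beta}$. So the curve is divergent and has finite length, which contradicts completeness.
\end{proof}

\begin{thm}\label{finite}
Suppose that $g$ is complete, $Q_g^-\in L^1(\Omega,\ud V_g)$, and (b) or (d) holds. Then $\Lambda$ is finite and $g$ is normal.
\end{thm}

\begin{proof}
By Lemma \ref{parabolic}, $\Omega$ is dense in $M$. So the finite dimensional spaces $\{f\in\ker P:\nabla f=0\text{ on }\Omega_r\}$ decrease to $\R$, and we can fix $U=\Omega_r$ for one large $r$. The function $\cB$ is then bounded.

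\emph{Step 1: $\cA$ is bounded.} Under (b), this follows from \eqref{Abound} and the monotonicity of $\cA$. Assume (d), and put
\begin{align*}
t_j=\exp(2^j),\qquad K_j=\int_{\Omega_{t_{j+1}}\setminus\Omega_{t_j}}(\rho\log\rho)^{-n}\,\ud V_g\to0.
\end{align*}
Since the $K_j$ are bounded, $V(r)\leq Cr^n(\log r)^n$ for large $r$. By \eqref{Abound},
\begin{align}\label{crude}
\cA(t_j)\leq C2^{nNj}.
\end{align}
Now take $\rho_1=t_j$, $\rho_2=t_j^{3/2}$, $\rho_3=t_{j+1}$, and $\varphi(t)=(\log\log t-\log\log t_j)/\log\frac32$ on $[\rho_1,\rho_2]$. Then $\int\gamma^n\leq CK_j$. Theorem \ref{small} and Lemma \ref{dual} give, for all large $j$,
\begin{align*}
\cA(t_j)\leq C+CK_j^{\frac1{3n}}\big(\cA(t_{j+1})+1\big)\leq C_1+2^{-nN-1}\cA(t_{j+1}).
\end{align*}
Iterating and using \eqref{crude}, we get $\cA(t_j)\leq2C_1$.

\emph{Step 2: passage to the limit.} Choose $w_j$ with $w_j=u$ on $\Omega_j$ and $|\sigma_{w_j}|(M)\leq C$. By \eqref{Lq} and Poincar\'e's inequality, $(w_j)$ is bounded in $W^{1,1}(M)$. It converges to $u$ almost everywhere, hence in $L^1(M)$. So $\sigma_u$ is a finite measure, and Lemma \ref{atom} shows that $\Lambda$ has at most $|\sigma_u|(M)$ points. Finally $P'u\in L^1(M)$, so $Pu$ is a finite measure, equal to $2Q_ge^{nu}-2Q_{g_0}$ on $\Omega$. This gives $Q_g\in L^1(\Omega,\ud V_g)$ and \eqref{normal}.
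\end{proof}

\subsection{Chern-Gauss-Bonnet formula and asymptotic behavior of the ends}\label{sec33}

Let $g$ be complete and normal. This part follows known lines. It uses spherical means as in \cite{CQY1}, and Jensen's inequality as in \cite{BM,Zh}. For the volume growth of normal metrics on $\R^n$, see also \cite{SW}.

By elliptic regularity, $\sigma=\sigma_u$ is a finite measure with $\sigma(\{p_i\})=\alpha_i$. Lemma \ref{atom} gives $\alpha_i\geq1$. Fix $z=p_i$, $\alpha=\alpha_i$ and a small $r_1>0$, and put
\begin{align*}
\bar u(r)=\fint_{\Sp^{n-1}}u(x(r,\theta))\,\ud\theta,\qquad\ell(r)=\int_r^{r_1}e^{\bar u(s)}\,\ud s.
\end{align*}

\begin{lem}\label{ends}
As $r\to0$, we have $r\bar u'(r)\to-\alpha$ and $\ell(r)\to\infty$. Moreover, for each fixed $t>0$ and uniformly in $\theta$,
\begin{align*}
\int_{\partial B_r(z)}e^{tu}=(1+o(1))\,\omega_{n-1}r^{n-1}e^{t\bar u(r)},\qquad\rho(x(r,\theta))=(1+o(1))\,\ell(r).
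\end{align*}
\end{lem}

\begin{proof}
By \eqref{G1} and \eqref{G2}, the kernel $r\fint\partial_rG(x(r,\theta),y)\,\ud\theta$ is uniformly bounded. It tends to $-1$ if $y=z$ and to $0$ otherwise. Dominated convergence gives $r\bar u'(r)\to-\alpha$.

On the annulus $\mathcal N_r=\{r\leq d(\cdot,z)\leq2r\}$, put
\begin{align*}
v_r(x)=\int_{B_{4r}(z)\setminus\{z\}}\log\frac{8r}{d(x,y)}\,\ud\sigma(y),\qquad m_r=|\sigma|(B_{4r}(z)\setminus\{z\})\to0.
\end{align*}
The gradient of $u+\alpha\log d(\cdot,z)-v_r$ on $\mathcal N_r$ is at most $C+C\int_{M\setminus B_{4r}(z)}d(y,z)^{-1}\ud|\sigma|(y)=o(1/r)$. So this function has oscillation $o(1)$ there.

Let $\pi$ be a probability measure on $\mathcal N_r$ with $\pi(B_s(y))\leq Cs/r$ for all balls. Jensen's inequality gives
\begin{align}\label{jensen}
\int e^{t|v_r|}\,\ud\pi\leq\sup_{y\in B_{4r}(z)}\int\Big(\frac{8r}{d(x,y)}\Big)^{tm_r}\ud\pi(x)\leq C^{tm_r}=1+o(1).
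\end{align}
Take first for $\pi$ the normalized measure $\ud\theta$ on a sphere. We find $u=\bar u(d(\cdot,z))+v_r+o(1)$ on $\mathcal N_r$, and then the formula for $\int_{\partial B_r(z)}e^{tu}$.

Next consider a curve that crosses $\mathcal N_r$, and let $x(s)$ be its first point at distance $s$ from $z$. Its $g$-length is at least $\int_r^{2r}e^{u(x(s))}\,\ud s$, with equality for a radial segment. Apply \eqref{jensen} to the image of $\ud s/r$ under $s\mapsto x(s)$. It shows that this integral equals $(1+o(1))\int_r^{2r}e^{\bar u}$, uniformly over all such curves. Now sum over dyadic annuli. Completeness forces $\ell(r)\to\infty$, and the formula for $\rho$ follows.
\end{proof}

\begin{thm}\label{formula}
If $g$ is complete and normal, then the limits \eqref{nu} exist and $\nu_i=\alpha_i-1$. Moreover, \eqref{CGB} and \eqref{AVR} hold.
\end{thm}

\begin{proof}
Let $a(r)=re^{\bar u(r)}$ and $W(r)=|B_{r_1}(z)\setminus B_r(z)|_g$. A dot denotes the derivative with respect to $-\log r$. By Lemma \ref{ends},
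\begin{align*}
\frac{\dot a}a\to\alpha-1,\qquad\dot\ell=a,\qquad\dot W=(1+o(1))\omega_{n-1}a^n,
\end{align*}
and the quotient in \eqref{nu} equals $(1+o(1))\omega_{n-1}a^n/(nW)$. If $W\to\infty$, this tends to $\alpha-1$ by L'H\^opital's rule. If $W$ is bounded, then $\alpha=1$. In that case $a\to0$, because $a^n$ is integrable and has bounded logarithmic derivative. So the limit is again $\alpha-1$. Integrating \eqref{normal} over $M$ gives \eqref{CGB}.

Since $\ell\to\infty$, L'H\^opital's rule also gives $a/\ell\to\nu_i$, and then $W/\ell^n\to\omega_{n-1}\nu_i^{n-1}/n$. As $\rho=(1+o(1))\ell$ on each end, \eqref{AVR} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{finite}, each of (b) and (d) implies (a). By Theorem \ref{formula}, (a) implies (b), (c) and the stated formulas. Under (c), the set $\{2^j\leq\rho<2^{j+1}\}$ contributes $o(1/j)$ to the integral in (d). Summing over $\log_2r-1\leq j\leq2\log_2r$ gives (d).
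\end{proof}

\begin{proof}[Proof of Corollary \ref{corQ}]
The function $(\rho\log\rho)^{-n}$ is integrable outside a compact set, so (d) holds. Sharpness is shown by the first example of the Appendix.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLCF}]
The manifold has a developing map into $\Sp^n$, which is a conformal local diffeomorphism. It is $n$-parabolic by Lemma \ref{parabolic}. The global homeomorphism theorem of Zorich and Gromov states that, for $n\geq3$, a quasiregular local homeomorphism from an $n$-parabolic Riemannian $n$-manifold into a simply connected Riemannian $n$-manifold is an embedding \cite{Zo,HP}. So $\Omega$ is conformal to a domain of $\Sp^n$, and Theorem \ref{main} applies.

If $Q_g\geq0$, then \eqref{CGB2} gives $k\leq2$. If $k=2$, it also gives $Q_g=0$ and $\alpha_1=\alpha_2=1$. Since $\ker P=\R$ on $\Sp^n$, equation \eqref{normal} determines $u$ up to a constant. Hence $g$ is a round cylinder.
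\end{proof}

\section{Appendix}

We give the two examples announced in the Introduction. In both, $g=e^{2u}|\ud x|^2$ and $o=0$.

\medskip
\noindent\textbf{Failure of the Chern-Gauss-Bonnet inequality.} For $t,\e>0$ put
\begin{align*}
f(x)=t(1+|x|^2)^{-\frac n2-\e},\qquad u(x)=|x|^2+\frac1{c_n}\int_{\R^n}\log\frac{|y|}{|x-y|}f(y)\,\ud y.
\end{align*}
The integral is a radial function with bounded gradient. So $g$ is complete, and $Q_ge^{nu}=f$. The total $Q$ curvature is finite and proportional to $t$, so it exceeds $c_n$ for large $t$. L'H\^opital's rule gives $\rho\sim e^u/(2|x|)$, hence $\log\rho\sim|x|^2$, and
\begin{align*}
V(r)\sim\frac{\omega_{n-1}}nr^n(2\log r)^{n-1},\qquad Q_g\sim2^{-n}t\,\rho^{-n}(\log\rho)^{-n-\e}.
\end{align*}

\medskip
\noindent\textbf{Failure of finiteness.} Let $x_j=(2^j,0,\dots,0)$ for $j\geq3$, and put
\begin{align*}
\Omega=\R^n\setminus\{x_3,x_4,\dots\},\qquad u(x)=|x|^2+\sum_{j\geq3}\log\frac{|x_j|}{|x-x_j|}.
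\end{align*}
The series converges smoothly on compact subsets of $\Omega$, and $Q_g=0$. Define $\tilde u\leq u$ by replacing $|x-x_j|$ with $\max\{|x-x_j|,4/|x_j|\}$. Then $\tilde u=u$ outside the disjoint balls $B^j=\{|x-x_j|<4/|x_j|\}$. For large $|x|$,
\begin{align}\label{grad}
|x|\leq\frac x{|x|}\cdot\nabla\tilde u\leq|\nabla\tilde u|\leq3|x|\qquad\text{a.e.}
\end{align}
So $\tilde u$ has bounded oscillation on balls of radius comparable to $1/|x|$ about $x$. This has two consequences. First, $\rho(x)\geq ce^{\tilde u(x)}/|x|$ for large $|x|$. Second, $(B^j\setminus\{x_j\},g)$ is uniformly bi-Lipschitz to a half-cylinder of radius $e^{\tilde u(x_j)}/|x_j|$. In particular $g$ is complete.

Let $r$ be large. By \eqref{grad}, $\tilde u\geq|x|^2/2-C$. Hence on $\Omega_r$ we have $|x|\leq R:=C(\log r)^{1/2}$ and $e^{\tilde u}\leq CrR$. Integrating along rays and using \eqref{grad}, we get
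\begin{align*}
\int_{\{|x|\leq R,\ e^{\tilde u}\leq CrR\}}e^{n\tilde u}\,\ud x\leq CR^{n-2}(rR)^n\leq Cr^n(\log r)^{n-1}.
\end{align*}
At most $C\log R$ of the half-cylinders meet $\Omega_r$. Each of these has radius at most $Cr$, and so contributes at most $Cr^n$ to $V(r)$. Thus $V(r)=O(r^n(\log r)^{n-1})$, although $\Omega$ has infinitely many ends.

\end{document}
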